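\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\bR}{\mathbb R}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\vec}[1]{\boldsymbol{#1}}
\providecommand{\abs}[1]{\lvert#1\rvert}
\providecommand{\norm}[1]{\lVert#1\rVert}
\renewcommand{\qedsymbol}{$\blacksquare$}

\begin{document}
\title[Lam\'e type systems with measurable coefficients]
{A short proof of H\"older continuity for Lam\'e type systems with measurable coefficients in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kang and Kim that weak solutions of
$\nabla\times(a\nabla\times u)-\nabla(b\nabla\cdot u)=f$ in three dimensions are H\"older continuous when $a$ and $b$ are measurable and lie between two positive constants, and $f\in L^q$ with $q>3/2$.
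One cutoff and the Newtonian potential reduce the system to a scalar equation, and one weighted test function carries the De Giorgi--Nash estimate back to $u$.
The argument uses no singular integrals, Campanato theory, auxiliary boundary value problems, or smoothing of the coefficients.
It also yields the global estimate of Kang and Kim in Lipschitz domains, without their topological hypothesis.
\end{abstract}

\maketitle

\section{Introduction}
The subject of this article is the system
\begin{equation}\label{eq:sys}
\nabla\times(a(x)\nabla\times\vec u)-\nabla(b(x)\nabla\cdot\vec u)=\vec f\quad\text{in }\;\Omega,
\end{equation}
where $\Omega\subseteq\bR^3$ is a domain and $a$, $b$ are measurable functions such that
\begin{equation}\label{eq:ell}
\nu\le a(x),\,b(x)\le\nu^{-1}\quad\text{in }\;\Omega,\quad\text{for some }\;\nu\in(0,1].
\end{equation}
Constant coefficients give an operator of Lam\'e type, and the case $\nabla\cdot\vec u=0$ occurs in quasi-static electromagnetism.
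Solutions of scalar elliptic equations with measurable coefficients are H\"older continuous by the theorem of De Giorgi \cite{DG57} and Nash \cite{Nash}, but this fails for general systems \cite{DG68}.
Nevertheless, Kang and Kim \cite{KK02} and Yin \cite{Yin02} obtained H\"older continuity in the divergence-free case, and Kang and Kim \cite{KK11} then obtained it for the full system \eqref{eq:sys}.
The latter paper also contains a global estimate for the Dirichlet problem
\begin{equation}\label{eq:dir}
\left\{
\begin{array}{c}
\nabla\times(a(x)\nabla\times\vec u)=\vec f+\nabla\times\vec g\quad\text{in }\;\Omega,\\
\nabla\cdot\vec u=h\quad\text{in }\;\Omega,\\
\vec u=0\quad\text{on }\;\partial\Omega,
\end{array}
\right.
\end{equation}
in bounded Lipschitz domains whose first homology group vanishes.

The basic idea, which we take from these papers, is that $a\nabla\times\vec u$ is a gradient $\nabla\varphi$ up to a better term, and that the De Giorgi--Nash theorem applies to $\varphi$.
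The work lies in reaching the scalar equation and in returning from $\varphi$ to $\vec u$.
In \cite{KK11}, the coefficients are first smoothed, the divergence of $\vec u$ is made constant by a Bogovski\u{\i} corrector, and $b\nabla\cdot\vec u$ is split into a harmonic function and a term controlled by Calder\'on--Zygmund theory.
The main theorem of \cite{KK02} is then invoked for what remains.
For the time-harmonic Maxwell system, Alberti \cite{Alberti} later gave a concise argument based on the Helmholtz decomposition in a bounded domain.
When one coefficient is merely measurable, it relies on the $L^p$ Gaffney--Friedrichs inequality and on Campanato estimates both for scalar equations and for div-curl systems; see also \cite{YT}.
Campanato's theory is likewise used by Francini et al.\ \cite{FFV} for eddy currents, and by Duse \cite{Duse} to pass from a scalar solution to an associated Dirac field.

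We replace this machinery by two elementary observations.
The first is that one should multiply by a cutoff function \emph{before} decomposing anything.
The resulting errors in the equation lie in $L^2$, and those in the curl and divergence of the solution lie in $L^6$.
Both are harmless, since $2>3/2$ and $6>3$.
In the whole space, the Newtonian potential then separates the curl part from the divergence part exactly, so that there is no harmonic remainder and nothing to correct.
The second is that a single test function bounds the curl in $L^2$ with the weight $\abs{z-x}^{-1-2\alpha}$.
The Biot--Savart formula and the Cauchy--Schwarz inequality turn this directly into a H\"older estimate.
This step requires no regularity of the boundary, so it serves for \eqref{eq:dir} as well.
Singular weights in energy estimates are of course classical (see e.g.\ Widman \cite{Widman}), and the last step is a variant of the proof of Morrey's lemma by potentials \cite[Ch.~7]{GT}.

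The only regularity theorem that we quote is the interior De Giorgi--Nash estimate for scalar equations, on which the earlier proofs also depend.
No result of \cite{KK02, KK11} is used.

Section~\ref{sec:nd} fixes the notation and records the textbook facts that we need.
The theorems are stated in Section~\ref{sec:main} and proved in Section~\ref{sec:pf}.

\section{Notation and Definitions}\label{sec:nd}
\subsection{Basic notation}
Bold letters stand for vector fields, and $B_r=B_r(x_0)$ is an open ball in $\bR^3$.
We write $\norm{u}_{p;D}=\norm{u}_{L^p(D)}$ and
\[
\abs{u}_{0;D}=\sup_D\,\abs{u},\qquad
[u]_{\alpha;D}=\sup_{\substack{x,y\in D\\ x\ne y}}\frac{\abs{u(x)-u(y)}}{\abs{x-y}^\alpha},\qquad
\norm{u}_{C^\alpha(\overline D)}=\abs{u}_{0;D}+[u]_{\alpha;D}.
\]
The space $H_p(\Omega)$ is the closure in $L^p(\Omega)$ of the divergence-free fields of class $C_0^\infty(\Omega)$.
The letter $N$ denotes constants that depend only on the quantities listed in the statement being proved.

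Let $D$ be a bounded open set, $\vec v\in W^{1,2}_0(D)$, and $\zeta\in W^{1,2}(D)$. Then
\begin{gather}
\label{eq:sob}
\norm{\vec v}_{6;D}^2\le N\int_D\abs{\nabla\vec v}^2=N\int_D\abs{\nabla\times\vec v}^2+\abs{\nabla\cdot\vec v}^2,\\
\label{eq:orth}
\int_D(\nabla\times\vec v)\cdot\nabla\zeta=0.
\end{gather}
For $\vec v\in C_0^\infty(D)$ these follow from Sobolev's inequality and integration by parts, and the general case follows by density.

\subsection{Weak solutions}
A weak solution of \eqref{eq:sys} is a field $\vec u\in W^{1,2}_{loc}(\Omega)$ with
\[
\int_\Omega a(\nabla\times\vec u)\cdot(\nabla\times\vec\phi)+b(\nabla\cdot\vec u)(\nabla\cdot\vec\phi)=\int_\Omega\vec f\cdot\vec\phi,\quad\forall\vec\phi\in C_0^\infty(\Omega).
\]
This includes the solutions with $\vec u\in L^6(\Omega)$ and $\nabla\vec u\in L^2(\Omega)$ considered in \cite{KK11}.
As in that paper, a weak solution of \eqref{eq:dir} is a field $\vec u\in W^{1,2}_0(\Omega)$ with $\nabla\cdot\vec u=h$ and
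\[
\int_\Omega a(\nabla\times\vec u)\cdot(\nabla\times\vec\phi)=\int_\Omega\vec f\cdot\vec\phi+\vec g\cdot(\nabla\times\vec\phi),\quad\forall\vec\phi\in C_0^\infty(\Omega).
\]

\subsection{Newtonian potential}
Let $\Gamma(z)=1/(4\pi\abs{z})$.
On compactly supported distributions, convolution with $\Gamma$ commutes with derivatives and inverts $-\Delta$.
Since $-\Delta=\nabla\times\nabla\times{}-\nabla\nabla\cdot{}$, every compactly supported $\vec V$ satisfies the Helmholtz formula
\begin{equation}\label{eq:helm}
\vec V=\nabla\times\bigl(\Gamma*(\nabla\times\vec V)\bigr)-\nabla\bigl(\Gamma*(\nabla\cdot\vec V)\bigr).
\end{equation}
The kernel $\nabla\Gamma$ is locally in $L^t$ for every $t<3/2$.
Hence, if $g\in L^r$ vanishes outside a bounded set $D$, Young's convolution inequality gives
\begin{equation}\label{eq:young}
\norm{\nabla(\Gamma*g)}_{s;D}\le N(r,s,\diam D)\,\norm{g}_{r;D}\quad\text{whenever }\;0\le\tfrac1r-\tfrac1s<\tfrac13.
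\end{equation}

\subsection{Scalar equations}
We use the De Giorgi--Nash theorem in the following form; see \cite[Theorem~8.24]{GT}.

\begin{theorem}\label{thm:dgn}
Let $D'\subset\subset D$ be bounded domains in $\bR^3$, and let $A$ be a measurable matrix function with $A\xi\cdot\xi\ge\lambda\abs{\xi}^2$ and $\abs{A}\le\lambda^{-1}$, where $\lambda>0$.
If $\vec H\in L^p(D)$ with $p>3$ and $\varphi\in W^{1,2}(D)$ is a weak solution of $\nabla\cdot(A\nabla\varphi+\vec H)=0$ in $D$, then
\[
\norm{\varphi}_{C^\beta(\overline{D'})}\le N\left(\norm{\varphi}_{2;D}+\norm{\vec H}_{p;D}\right),
\]
where $\beta=\beta(\lambda,p)\in(0,1)$ and $N=N(\lambda,p,D',D)$.
\end{theorem}

\section{Main Results}\label{sec:main}
We begin with the interior estimate, which is the principal theorem of \cite{KK11}.

\begin{theorem}\label{thm:int}
Let $\Omega$ be any domain in $\bR^3$, let $a$ and $b$ satisfy \eqref{eq:ell}, and let $\vec f\in L^q(\Omega)$ with $q>3/2$.
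Then every weak solution $\vec u$ of \eqref{eq:sys} is locally H\"older continuous.
More precisely, there are $\alpha=\alpha(\nu,q)\in(0,1)$ and $N=N(\nu,q)$ such that, for every ball $B_R\subset\subset\Omega$,
\begin{equation}\label{eq:int}
R^\alpha[\vec u]_{\alpha;B_{R/2}}+\abs{\vec u}_{0;B_{R/2}}\le N\left(R^{-3/2}\norm{\vec u}_{2;B_R}+R^{2-3/q}\norm{\vec f}_{q;B_R}\right).
\end{equation}
\end{theorem}

The next theorem is the global estimate of \cite{KK11}, with the assumption $H_1(\Omega;\bR)=0$ removed.

\begin{theorem}\label{thm:glob}
Let $\Omega\subset\bR^3$ be a bounded Lipschitz domain and let $a$ satisfy \eqref{eq:ell}.
Suppose that $\vec f\in H_{q/2}(\Omega)$ and $\vec g,h\in L^q(\Omega)$, where $3<q<\infty$.
Then every weak solution $\vec u$ of \eqref{eq:dir} satisfies
\[
\norm{\vec u}_{C^\alpha(\overline\Omega)}\le N\left(\norm{\vec f}_{q/2;\Omega}+\norm{\vec g}_{q;\Omega}+\norm{h}_{q;\Omega}\right),
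\]
with $\alpha=\alpha(\nu,q,\Omega)\in(0,1)$ and $N=N(\nu,q,\Omega)$.
\end{theorem}

\begin{remark}
The proofs apply unchanged when $a$ is a matrix, not necessarily symmetric, with $a\xi\cdot\xi\ge\nu\abs{\xi}^2$ and $\abs{a\xi}\le\nu^{-1}\abs{\xi}$.
For Theorem~\ref{thm:int} this extension is noted in \cite{KK11}.
\end{remark}

\begin{remark}
Any proof of Theorem~\ref{thm:int} must quote or reprove a case of the scalar theorem.
Indeed, if $\nabla\cdot(a^{-1}\nabla\varphi)=0$, then locally $a^{-1}\nabla\varphi=\nabla\times\vec u$ with $\nabla\cdot\vec u=0$, and $\vec u$ solves \eqref{eq:sys} with $\vec f=0$.
Theorem~\ref{thm:int} and Caccioppoli's inequality give $\int_{B_r}\abs{\nabla\varphi}^2=O(r^{1+2\alpha})$, so $\varphi$ is H\"older continuous by Morrey's lemma.
\end{remark}

\section{Proofs of Main Theorems}\label{sec:pf}
\subsection{From the scalar potential to the vector field}
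Both theorems are deduced from the following lemma.

\begin{lemma}\label{lem:key}
Let $D\subset\bR^3$ be a bounded open set in which $a$ satisfies \eqref{eq:ell}.
Suppose that $\vec v\in W^{1,2}_0(D)$ and $\varphi\in W^{1,2}(D)$ satisfy
\begin{equation}\label{eq:first}
a\nabla\times\vec v=\nabla\varphi+\vec G,\qquad\nabla\cdot\vec v=h,
\end{equation}
and that $K:=[\varphi]_{\beta;D}+\norm{\vec G}_{p;D}+\norm{h}_{p;D}$ is finite for some $\beta\in(0,1)$ and $p\in(3,\infty)$.
If $0<\alpha<\min(\beta,1-3/p)$, then
\[
\norm{\vec v}_{C^\alpha(\overline D)}\le NK;\quad N=N(\nu,p,\alpha,\beta,\diam D).
\]
\end{lemma}

\begin{proof}
Put $\vec J=\nabla\times\vec v$. Fix $x\in D$ and let
\[
\rho(z)=\abs{z-x},\qquad w=\max(\rho,\varepsilon)^{-1-2\alpha},\qquad\varepsilon>0.
\]
The weight $w$ is bounded and Lipschitz, and $\abs{\nabla w}\le3w/\rho$.
We take $\zeta=(\varphi-\varphi(x))w$ in \eqref{eq:orth} and substitute $\nabla\varphi=a\vec J-\vec G$ to get
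\[
\nu\int_D\abs{\vec J}^2w\le\int_D w\,\vec J\cdot\vec G-(\varphi-\varphi(x))\,\vec J\cdot\nabla w
\le\int_D\abs{\vec J}\left(\abs{\vec G}+3K\rho^{\beta-1}\right)w.
\]
By the Cauchy--Schwarz inequality,
$\nu^2\int_D\abs{\vec J}^2w\le\int_D(\abs{\vec G}+3K\rho^{\beta-1})^2w$.
Letting $\varepsilon\to0$ and adding the term in $h$, we obtain
\begin{equation}\label{eq:weight}
\int_D\frac{\abs{\vec J}^2+h^2}{\rho^{1+2\alpha}}
\le N\int_D\frac{\abs{\vec G}^2+h^2}{\rho^{1+2\alpha}}+NK^2\int_D\rho^{2(\beta-\alpha)-3}\le NK^2.
\end{equation}
The last step uses $\alpha<\beta$, and H\"older's inequality with $(1+2\alpha)\frac{p}{p-2}<3$.

Applied to the extension of $\vec v$ by zero, \eqref{eq:helm} is the Biot--Savart formula
\[
\vec v(x)=\int_D\bigl(\nabla\Gamma(x-z)\times\vec J(z)-\nabla\Gamma(x-z)\,h(z)\bigr)\,dz\quad\text{for a.e. }\;x\in D.
\]
By \eqref{eq:weight} and the Cauchy--Schwarz inequality, this integral converges absolutely for every $x\in D$ and is bounded by $NK(\int_D\rho^{2\alpha-3})^{1/2}\le NK$.
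We take it as the representative of $\vec v$.
For distinct $x,y\in D$, put $m(z)=\min(\abs{z-x},\abs{z-y})$.
Adding \eqref{eq:weight} at $x$ and at $y$ gives $\int_D(\abs{\vec J}^2+h^2)\,m^{-1-2\alpha}\le NK^2$, and therefore
\[
\abs{\vec v(x)-\vec v(y)}^2\le NK^2\int_{\bR^3}\abs{\nabla\Gamma(x-z)-\nabla\Gamma(y-z)}^2\,m(z)^{1+2\alpha}\,dz.
\]
The integrand is $O(m^{2\alpha-3})$ near $x$ and $y$ and is $O(\abs{z}^{2\alpha-5})$ at infinity, so the integral is finite.
By translation, rotation, and scaling, it equals $c(\alpha)\abs{x-y}^{2\alpha}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:int}}
By scaling we may take $R=1$, and by H\"older's inequality we may then take $q\le2$.
Fix $p=p(q)$ with $3<p<3q/(3-q)$; in particular $p<6$.
Fix also $\eta\in C_0^\infty(B_{3/4})$ with $0\le\eta\le1$ and $\eta=1$ on $B_{1/2}$.
All norms are taken over $B_1$ unless another set is indicated, and
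\[
M:=\norm{\vec u}_2+\norm{\vec f}_q.
\]

We first record the energy estimate.
Let $E=\norm{\eta\nabla\times\vec u}_2+\norm{\eta\nabla\cdot\vec u}_2$, so that $\norm{\eta\vec u}_6\le N(E+M)$ by \eqref{eq:sob}.
Testing \eqref{eq:sys} with $\eta^2\vec u$ gives
\[
E^2\le NE\norm{\vec u}_2+N\norm{\vec f}_{6/5}\norm{\eta\vec u}_6\le NM(E+M),
\]
and hence
\begin{equation}\label{eq:energy}
E+\norm{\eta\vec u}_6\le NM.
\end{equation}

Next, let $\vec W=\eta^2a\nabla\times\vec u$ and $\psi=\eta^2b\nabla\cdot\vec u$, extended by zero.
By \eqref{eq:sys} and the product rule, we have in the sense of distributions on $\bR^3$
\begin{equation}\label{eq:cut}
\nabla\times\vec W-\nabla\psi=\vec f_0:=\eta^2\vec f+2\nabla\eta\times(\eta a\nabla\times\vec u)-2(\eta b\nabla\cdot\vec u)\nabla\eta.
\end{equation}
Since $q\le2$, \eqref{eq:energy} yields $\norm{\vec W}_2+\norm{\vec f_0}_q\le NM$.
The divergence of \eqref{eq:cut} reads $-\Delta\psi=\nabla\cdot\vec f_0$.
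We convolve this with $\Gamma$.
We also insert $\nabla\times\vec W=\vec f_0+\nabla\psi$ into the formula \eqref{eq:helm} for $\vec W$, where the outer curl annihilates the term in $\nabla\psi$.
The results are
\[
\psi=\nabla\cdot(\Gamma*\vec f_0),\qquad\vec W=\vec F+\nabla\varphi,
\]
where $\vec F:=\nabla\times(\Gamma*\vec f_0)$ and $\varphi:=-\nabla\cdot(\Gamma*\vec W)$.
By \eqref{eq:young} with $(r,s)=(q,p)$ and with $(r,s)=(2,2)$,
\begin{equation}\label{eq:pot}
\norm{\psi}_p+\norm{\vec F}_p+\norm{\varphi}_2\le NM.
\end{equation}
Moreover $\varphi\in W^{1,2}(B_1)$, because $\nabla\varphi=\vec W-\vec F$.

It follows that $\vec v:=\eta^2\vec u\in W^{1,2}_0(B_{3/4})$ satisfies \eqref{eq:first} in $B_1$, with
\[
\vec G=\vec F+2a(\nabla\eta\times\eta\vec u),\qquad h=\psi/b+2\nabla\eta\cdot\eta\vec u.
\]
Since $p<6$, \eqref{eq:energy} and \eqref{eq:pot} give $\norm{\vec G}_p+\norm{h}_p\le NM$.
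As $\nabla\times\vec v$ is divergence free, $\varphi$ is a weak solution of
\[
\nabla\cdot(a^{-1}\nabla\varphi+a^{-1}\vec G)=0\quad\text{in }\;B_1,
\]
and Theorem~\ref{thm:dgn} gives $[\varphi]_{\beta;B_{3/4}}\le NM$ with $\beta=\beta(\nu,q)$.
Lemma~\ref{lem:key}, with $D=B_{3/4}$ and $\alpha=\frac12\min(\beta,1-3/p)$, now bounds $\norm{\vec v}_{C^\alpha(\overline D)}$ by $NM$.
Since $\vec v=\vec u$ on $B_{1/2}$, this proves \eqref{eq:int}.
\hfill\qedsymbol

\subsection{Proof of Theorem~\ref{thm:glob}}
Put $\vec J=\nabla\times\vec u$ and $M=\norm{\vec f}_{q/2;\Omega}+\norm{\vec g}_{q;\Omega}+\norm{h}_{q;\Omega}$.
Testing with $\vec u$ and using \eqref{eq:sob}, we find $\norm{\vec J}_{2;\Omega}^2\le NM(\norm{\vec J}_{2;\Omega}+M)$, so $\norm{\vec J}_{2;\Omega}\le NM$.
The extension of $\vec f\in H_{q/2}(\Omega)$ by zero is divergence free in $\bR^3$, so $\vec f=\nabla\times\nabla\times(\Gamma*\vec f)$ by \eqref{eq:helm}.
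Thus, with $\vec G_0:=\vec g+\nabla\times(\Gamma*\vec f)$, we have
\[
\nabla\times(a\vec J-\vec G_0)=0\quad\text{in }\;\Omega,\qquad\norm{\vec G_0}_{q;\Omega}\le NM,
\]
where the bound is \eqref{eq:young} with $(r,s)=(q/2,q)$.

Cover $\overline\Omega$ by finitely many open sets $O_j$, each either a ball contained in $\Omega$ or a boundary chart.
By a boundary chart we mean the image of a cylinder $Q=\{\abs{y'}<r,\ \abs{y_3}<r\}$ under a map $y\mapsto(y',y_3+\gamma(y'))$, in suitable Cartesian coordinates, such that $\gamma$ is Lipschitz and $O_j\cap\Omega$ is the image of $Q^+=Q\cap\{y_3>0\}$.
Choose $\eta_j\in C_0^\infty(O_j)$ with $\sum_j\eta_j=1$ on $\overline\Omega$.
Each $U_j=O_j\cap\Omega$ is a simply connected bounded Lipschitz domain, and on such a domain every curl-free $L^2$ field is the gradient of a $W^{1,2}$ function \cite[Ch.~I, Theorem~2.9]{GR}.
Subtracting the mean value and using Poincar\'e's inequality, we obtain $\varphi_j\in W^{1,2}(U_j)$ with
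\[
a\vec J=\nabla\varphi_j+\vec G_0\quad\text{in }\;U_j,\qquad\norm{\varphi_j}_{2;U_j}\le NM.
\]
By \eqref{eq:orth}, every Lipschitz function $\zeta$ with compact support in $O_j$ satisfies
\begin{equation}\label{eq:conormal}
\int_{U_j}a^{-1}(\nabla\varphi_j+\vec G_0)\cdot\nabla\zeta=0.
\end{equation}
We claim that, for some $\beta=\beta(\nu,q,\Omega)\in(0,1)$,
\begin{equation}\label{eq:local}
\abs{\varphi_j}_{0;\Omega\cap\supp\eta_j}+[\varphi_j]_{\beta;\Omega\cap\supp\eta_j}\le NM.
\end{equation}

If $O_j$ is a ball in $\Omega$, this is Theorem~\ref{thm:dgn}.
In a boundary chart we use the usual reflection.
The matrix $S=\partial y/\partial x$ is bounded and has determinant $1$, and in the variables $y$ the identity \eqref{eq:conormal} becomes
\[
\int_{Q^+}(A\nabla\varphi_j+\vec H)\cdot\nabla\zeta=0,\quad\forall\zeta\in C_0^\infty(Q);\qquad A=Sa^{-1}S^T,\quad\vec H=Sa^{-1}\vec G_0.
\]
With $\sigma=\operatorname{diag}(1,1,-1)$, extend these functions to $Q$ by
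\[
\varphi_j(\sigma y)=\varphi_j(y),\qquad A(\sigma y)=\sigma A(y)\sigma,\qquad\vec H(\sigma y)=\sigma\vec H(y).
\]
Then $\varphi_j\in W^{1,2}(Q)$, and the above identity for $\zeta+\zeta\circ\sigma$ says that $\nabla\cdot(A\nabla\varphi_j+\vec H)=0$ in $Q$.
Theorem~\ref{thm:dgn} again gives \eqref{eq:local}.

Finally, set $\varphi=\sum_j\eta_j\varphi_j\in W^{1,2}(\Omega)$ and $\vec G=\vec G_0-\sum_j\varphi_j\nabla\eta_j$.
Then $a\vec J=\nabla\varphi+\vec G$ in $\Omega$, and \eqref{eq:local} shows that $[\varphi]_{\beta;\Omega}+\norm{\vec G}_{q;\Omega}\le NM$.
The theorem follows from Lemma~\ref{lem:key} with $D=\Omega$, $\vec v=\vec u$, and $p=q$.
\hfill\qedsymbol

\begin{thebibliography}{99}
\bibitem{Alberti}
G.~S. Alberti,
\emph{H\"older regularity for Maxwell's equations under minimal assumptions on the coefficients},
Calc. Var. Partial Differential Equations \textbf{57} (2018); arXiv:1604.03741.

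\bibitem{DG57}
E. De Giorgi,
\emph{Sulla differenziabilit\`a e l'analiticit\`a delle estremali degli integrali multipli regolari},
Mem. Accad. Sci. Torino Cl. Sci. Fis. Mat. Nat. (3) \textbf{3} (1957), 25--43.

\bibitem{DG68}
E. De Giorgi,
\emph{Un esempio di estremali discontinue per un problema variazionale di tipo ellittico},
Boll. Un. Mat. Ital. (4) \textbf{1} (1968), 135--137.

\bibitem{Duse}
E. Duse,
\emph{Second order linear elliptic equations and Hodge-Dirac operators},
arXiv:2010.15699.

\bibitem{FFV}
E. Francini, G. Franzina, and S. Vessella,
\emph{Existence and regularity for eddy currents system with non-smooth conductivity},
arXiv:1907.09875.

\bibitem{GT}
D. Gilbarg and N.~S. Trudinger,
\emph{Elliptic partial differential equations of second order},
reprint of the 1998 edition, Springer, Berlin, 2001.

\bibitem{GR}
V. Girault and P.-A. Raviart,
\emph{Finite element methods for Navier-Stokes equations},
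Springer, Berlin, 1986.

\bibitem{KK02}
K. Kang and S. Kim,
\emph{On the H\"older continuity of solutions of a certain system related to Maxwell's equations},
SIAM J. Math. Anal. \textbf{34} (2002), 87--100.

\bibitem{KK11}
K. Kang and S. Kim,
\emph{Elliptic systems with measurable coefficients of the type of Lam\'e system in three dimensions},
J. Differential Equations \textbf{251} (2011), 2466--2493; arXiv:1011.3874.

\bibitem{Nash}
J. Nash,
\emph{Continuity of solutions of parabolic and elliptic equations},
Amer. J. Math. \textbf{80} (1958), 931--954.

\bibitem{Widman}
K.-O. Widman,
\emph{H\"older continuity of solutions of elliptic systems},
Manuscripta Math. \textbf{5} (1971), 299--308.

\bibitem{Yin02}
H.-M. Yin,
\emph{Optimal regularity of solution to a degenerate elliptic system arising in electromagnetic fields},
Commun. Pure Appl. Anal. \textbf{1} (2002), 127--134.

\bibitem{YT}
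L. Yu and B. Tsering-xiao,
\emph{Regularity of solutions to time-harmonic Maxwell's system with H\"older and various lower than H\"older continuous coefficients},
arXiv:2410.10462.
\end{thebibliography}

\end{document}
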